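\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\om}{\omega}
\newcommand{\ddc}{dd^c}
\newcommand{\Sb}{\overline{S}}
\newcommand{\sloc}{s_{\mathrm{loc}}}
\newcommand{\FS}{\om_{\mathrm{FS}}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\jj}{J}
\DeclareMathOperator{\qq}{Q}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
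\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\title[On cscK metrics on blow-ups of simple manifolds]{On constant scalar curvature metrics on blow-ups of simple K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the K\"ahler classes containing a cscK metric on any K\"ahler modification of a simple compact K\"ahler manifold over finitely many very general points. Such a metric exists exactly when the average scalar curvature lies below two thresholds, one attached to the base and one to the germ of the modification. For ordinary blow-ups of a $K$-semistable base, this removes the smallness assumption from the Arezzo--Pacard Theorem: all sizes allowed by the volume occur. In particular every K\"ahler class on a blow-up at distinct points of a very general torus contains a cscK metric. We also show that all simple K\"ahler surfaces and threefolds carry cscK metrics.
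\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a compact connected K\"ahler manifold of dimension $n\geq 2$. We call a point of $Y$ \emph{free} if it lies on no irreducible analytic subset $Z$ with $0<\dim Z<n$. The manifold is \emph{simple} if its very general point is free. Our first result decides when all the K\"ahler classes above a given one, on a blow-up at free points, contain a constant scalar curvature K\"ahler (cscK) metric.

\begin{mainthm}[Blow-ups of arbitrary size]\label{thmA}
Let $\om$ be a K\"ahler class on a simple compact K\"ahler manifold $Y$. Let $\pi:X\to Y$ be the blow-up of $N\geq1$ distinct free points, with exceptional divisors $E_1,\dots,E_N$. The following are equivalent:
\begin{itemize}
\item[i)] $(Y,\om)$ is $K$-semistable;
\item[ii)] the class $\pi^*\om-\sum_i\varepsilon_iE_i$ contains a cscK metric for all $\varepsilon_1,\dots,\varepsilon_N>0$ such that $\sum_i\varepsilon_i^n<\om^n$.
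\end{itemize}
\end{mainthm}

The range in $(ii)$ is optimal, since it only says that the class has positive volume. Very general complex tori are simple, and so are very general deformations of irreducible hyperk\"ahler manifolds (see \cite{CDV14, EV16}).

\subsection*{The general criterion}
Theorem \ref{thmA} is a case of a criterion that also covers unstable bases and arbitrary modifications. Let $\Sb(Y,\om)$ be the average scalar curvature. We define the \emph{threshold}
$$
s(Y,\om):=\Sb(Y,\om)+\inf\frac{\DF}{\jj}.
$$
Here $\DF$ is the Donaldson--Futaki invariant, $\jj$ is the Non-Archimedean $J$-functional, and the infimum runs over non-trivial K\"ahler test configurations.

Let $\pi:X\to Y$ be a modification from a compact K\"ahler manifold, which is an isomorphism outside a finite set $P\subset Y$. Any K\"ahler class on $X$ has the form $\alpha=\pi^*\om-G$, with $\om$ K\"ahler and $G$ an effective exceptional $\R$-divisor. In Definition \ref{def:local} we attach to these data a \emph{local threshold} $\sloc(\pi,G)\in\R$. It only depends on the germ of $(\pi,G)$ over $P$, and it is non-negative for ordinary blow-ups.

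\begin{mainthm}[The cscK classes of a modification]\label{thmB}
Assume that $Y$ is simple, that the points of $P$ are free, and that $\pi$ is not an isomorphism. A K\"ahler class $\alpha=\pi^*\om-G$ contains a cscK metric if and only if
\begin{equation}\label{eqn:Criterion}
\Sb(X,\alpha)<\min\big\{s(Y,\om),\,\sloc(\pi,G)\big\},
\end{equation}
and the metric is then unique. Moreover $(X,\alpha)$ is $K$-semistable if and only if the corresponding weak inequality holds.
\end{mainthm}

Away from the wall where equality holds in \eqref{eqn:Criterion}, $K$-semistability alone therefore gives a cscK metric. Example \ref{exa:Wall} shows that this wall can meet the K\"ahler cone. The two theorems and their proofs have the following consequences.

\begin{maincor}\label{corC}
\begin{itemize}
\item[i)] If $Y$ is simple and $c_1(Y)=0$, then every K\"ahler class on a blow-up of $Y$ at distinct free points contains a cscK metric.
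\item[ii)] Let $Y$ be a torus or a K3 surface all of whose points are free, and let $X\not\simeq Y$ be any compact K\"ahler manifold bimeromorphic to $Y$. A K\"ahler class $\alpha=\pi^*\om-G$ on $X$ contains a cscK metric if and only if $\alpha^n<V_{\mathrm{crit}}$, where $V_{\mathrm{crit}}\in(0,+\infty]$ only depends on the germ of $(\pi,G)$.
\item[iii)] Every simple compact K\"ahler manifold of dimension $2$ or $3$ admits a cscK metric.
\item[iv)] Fix $N\geq 1$ and $\delta>0$. There are polarized abelian varieties $(Y,\om)$ of each dimension $n\geq2$, and polarized irreducible hyperk\"ahler manifolds of each deformation type, such that a blow-up of $Y$ at $N$ points has a cscK metric in a rational class $\pi^*\om-\sum_i\varepsilon_iE_i$ with $\sum_i\varepsilon_i^n>(1-\delta)\om^n$.
\end{itemize}
\end{maincor}

\subsection*{On the proofs of Theorems \ref{thmA}, \ref{thmB}}
Simple manifolds are never projective, so we rely on the transcendental Yau--Tian--Donaldson correspondence. It was recently completed by Trusiani \cite{Tru26}, following \cite{DR17, Sjo18, MPWN25}.

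We work with the invariant $\qq:=\DF+\Sb\,\jj$. Both $\qq$ and $\jj$ are integrals over the exceptional components of the central fibre, so the total volume enters $\DF$ only through the number $\Sb$. No proper subvariety joins a free point to the rest of $Y$. Hence a test configuration for $X$ splits into one for $Y$ and a local one, and $\qq,\jj$ are additive. This proves that \eqref{eqn:Criterion} is sufficient.

The converse needs more work, because a test configuration for $Y$ may not fit into $X$. Denote by $\Delta$ the volume carried by the exceptional components of its central fibre. We can transplant it to $X$ when $\Delta<\alpha^n$, but $\alpha^n$ may be arbitrarily small. The next result removes this restriction. It holds on every non-uniruled compact K\"ahler manifold, projective or not.

\begin{mainthm}[Truncation of test configurations]\label{thmD}
Let $\gamma$ be a K\"ahler class on an $n$-dimensional compact K\"ahler manifold $M$ with $K_M$ pseudoeffective. Let $s<0<d$ satisfy $-sd\geq nK_M\cdot\gamma^{n-1}$. If $\qq\geq s\jj$ holds for all K\"ahler test configurations with $\Delta<d$, then it holds for all K\"ahler test configurations.
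\end{mainthm}

To prove it we move a given test configuration along a ray of big ones until $\Delta<d$. The pseudoeffectivity of $K_M$ and the differentiability of the volume \cite{Tos26} control $\qq$ along this ray. The Special K\"ahler Fujita Approximations of \cite{Tru26} then bring us back to K\"ahler test configurations.

\subsection*{Relation with earlier work}
Arezzo and Pacard \cite{AP06} constructed cscK metrics on blow-ups of cscK manifolds when the exceptional divisors are sufficiently small. See \cite{Sze15, DS21} for the later development of this gluing theory, and \cite{Sto09} for the effect of a small blow-up on $\DF$. We use \cite{AP06} only for a flat torus. Outside the perturbative range, an explicit interval of cscK classes on the four-point blow-up of $\P^2$ is obtained in \cite{LWZ26}, and cscK birational models of projective varieties are constructed in \cite{Sjo26}.

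That the classes in Theorem \ref{thmA} are K\"ahler is the mechanism behind the full symplectic packings of \cite{LMS13, EV16}. We borrow their use of the Demailly--P\u{a}un Theorem. Example \ref{exa:Wall} follows the idea of Odaka \cite{Oda13} that singularities which are not log canonical destabilize.

\subsection*{Limitations and future developments}
These results apply the correspondence of \cite{Tru26} to a restricted class of manifolds, and they do not extend that correspondence. We do not determine the admissible sizes of the blow-ups of a given projective manifold: there the splitting fails, and Corollary \ref{corC}$(iv)$ is not effective. The thresholds in Theorem \ref{thmB} are infima which we do not compute in general. We also do not know whether Corollary \ref{corC}$(iii)$ holds in all dimensions.

\subsection*{Structure of the paper}
Section \ref{sec:2} states the results we quote. The thresholds are studied in Section \ref{sec:3}, and test configurations are cut and pasted in Section \ref{sec:4}. Section \ref{sec:5} proves Theorem \ref{thmD}, and Section \ref{sec:6} proves the remaining statements.

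\section{Preliminaries}\label{sec:2}
We use the same symbol for an $\R$-divisor and its cohomology class, and we write $[D]$ for the current of integration. Obvious pull-backs are omitted. The form $\FS$ on $\P^1$ has mass $1$.

\subsection{K\"ahler classes on modifications}
We will use the Demailly--P\u{a}un Theorem \cite{DP04} as follows. Consider a continuous path of $(1,1)$-classes on a compact K\"ahler manifold, starting at a K\"ahler class. If each class of the path has positive top intersection on every irreducible analytic subset, then all of them are K\"ahler.

The next lemma is standard.

\begin{lem}\label{lem:Descent}
Let $q:M\to M'$ be a modification of compact complex manifolds, and let $\theta$ be a smooth closed real $(1,1)$-form on $M'$. Let $\Omega$ be a K\"ahler form in the class $q^*\{\theta\}-\cG$, where $\cG$ is a $q$-exceptional $\R$-divisor. Then $\cG$ is effective and $\Supp\cG=\Exc(q)$. If $\theta$ is positive near $q(\Exc(q))$, then $\{\theta\}$ contains a K\"ahler form.
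\end{lem}
\begin{proof}
By the $\ddc$-Lemma,
\begin{equation}\label{eqn:Green}
\Omega+[\cG]=q^*\theta+\ddc g,
\end{equation}
where $g$ is smooth outside $\cG$ and has logarithmic singularities along it. As a function on $M'$, $g$ is $\theta$-psh outside a set of codimension at least $2$. So it is bounded above, and $\cG\geq0$.

Let $F$ be a positive-dimensional component of a fibre of $q$. If $F\not\subset\Supp\cG$, then $g|_F$ attains its maximum at a point where it is strictly psh, which is impossible. Thus $\Supp\cG=\Exc(q)$, and $g\to-\infty$ along this set.

For $C\gg0$ the form $\theta$ is then positive on $\{g\leq -C+1\}$. If $\widetilde{\max}$ is a regularized maximum, $\theta+\ddc\widetilde{\max}(g,-C)$ is a K\"ahler form on $M'$.
\end{proof}

From now on $\pi:X\to Y$ is a modification of compact K\"ahler manifolds, which is an isomorphism outside a finite set $P$ of free points. We allow $\pi$ to be an isomorphism over some or all of the points of $P$.

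Every class on $Y$ has a representative which is positive near $P$. By Lemma \ref{lem:Descent}, any K\"ahler class on $X$ is therefore $\alpha=\pi^*\om-G$ with $\om$ K\"ahler and $G\geq0$ exceptional. We set
$$
e:=-(-G)^n,\qquad \kappa_Y:=nK_Y\cdot\om^{n-1},\qquad \kappa_G:=nK_{X/Y}\cdot(-G)^{n-1}.
$$
The class $-G$ is K\"ahler on each exceptional divisor. So $e,\kappa_G\geq0$, and both are positive unless $\pi$ is an isomorphism. Since $G$ is contracted to points, $\alpha^n=\om^n-e$ and
\begin{equation}\label{eqn:Average}
-\Sb(X,\lambda\pi^*\om-uG)=\frac{\lambda^{n-1}\kappa_Y+u^{n-1}\kappa_G}{\lambda^n\om^n-u^ne}.
\end{equation}

\begin{lem}[cf. \cite{LMS13, EV16}]\label{lem:Cone}
If $\pi^*\om-G$ is K\"ahler, then so is $\pi^*\om-uG$ for every $u>0$ with $u^ne<\om^n$.
\end{lem}
\begin{proof}
These classes are K\"ahler for $u\leq1$ and have positive volume. A proper irreducible analytic subset of $X$ is either disjoint from $\pi^{-1}(P)$ or contained in it. On it the class agrees with $\alpha$ or with $u\alpha$ respectively, so the Demailly--P\u{a}un Theorem applies.
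\end{proof}

A simple manifold $Y$ is not uniruled, so $K_Y$ is pseudoeffective by \cite[Thm. 1.1]{Ou25}. In particular $\kappa_Y\geq0$. Moreover a non-uniruled compact K\"ahler manifold has no non-zero holomorphic vector field with a zero \cite{Fuj78}.

\subsection{Volumes and restricted volumes}
Let $\beta$ be a big class on a compact K\"ahler manifold $(W,\Omega)$ of dimension $n+1$. Let $F$ be a prime divisor not contained in the non-K\"ahler locus of $\beta$. The \emph{restricted volume} \cite{CT22} is
\begin{equation}\label{eqn:Restricted}
\Vol_{W|F}(\beta):=\lim_{\varepsilon\to0^+}\sup_T\int_{F_{\mathrm{reg}}}\big((T+\varepsilon\Omega)|_{F_{\mathrm{reg}}}\big)_{\mathrm{ac}}^n.
\end{equation}
The supremum is over the closed currents $T\geq-\varepsilon\Omega$ in $\beta$ with analytic singularities whose singular set does not contain $F$. We write $\langle\beta^k\rangle$ for the positive intersection products.

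\begin{thm}[{\cite[Cor. 1.2, Cor. 1.3]{Tos26}}]\label{thm:Tosatti}
The volume is $C^1$ on the big cone, with
$$
\frac{d}{dt}\Big|_{t=0}\Vol(\beta+t\xi)=(n+1)\langle\beta^n\rangle\cdot\xi.
$$
Moreover $\langle\beta^n\rangle\cdot F=\Vol_{W|F}(\beta)$.
\end{thm}

\subsection{Test configurations and cscK metrics}
Let $\gamma$ be a K\"ahler class on an $n$-dimensional compact K\"ahler manifold $M$, and let $\Sb=-nK_M\cdot\gamma^{n-1}/\gamma^n$. We follow the conventions of \cite[\S2]{Tru26}.

A \emph{test configuration} $(\cM,\cB)$ is given by a compact K\"ahler manifold $\cM$, a $\C^*$-equivariant modification $\rho:\cM\to M\times\P^1$ which is an isomorphism outside the central fibre $\cM_0$, and a class $\cB=\cA+\cD$. Here $\cA$ is the pull-back of $\gamma$ and $\cD$ is an $\R$-divisor supported on $\cM_0$. When $\cB$ is big one sets
$$
\DF=\Sb\,\frac{\Vol(\cB)}{n+1}+\langle\cB^n\rangle\cdot K_{\cM/\P^1},\qquad
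\jj=\cA^n\cdot\langle\cB\rangle-\frac{\Vol(\cB)}{n+1}.
$$
For $\cB$ K\"ahler these are ordinary intersection numbers, and they do not change when a multiple of $\cM_0$ is added to $\cB$. We therefore call $(\cM,\cB)$ \emph{K\"ahler} as soon as $\cB+c\cM_0$ is a K\"ahler class for $c\gg0$. In this case $\jj\geq0$, with equality only for the trivial test configuration \cite{Der18}.

The pair $(M,\gamma)$ is \emph{$K$-semistable} if $\DF\geq0$ on K\"ahler test configurations. It is \emph{uniformly $K$-stable} if $\DF\geq\sigma\jj$ on them for some $\sigma>0$.

\begin{thm}\label{thm:Known}
\begin{itemize}
\item[i)] If $\gamma$ contains a cscK metric, then $(M,\gamma)$ is $K$-semistable \cite{DR17, Sjo18}.
\item[ii)] If $(M,\gamma)$ is uniformly $K$-stable, then $\gamma$ contains a unique cscK metric \cite[Thm. A]{Tru26}.
\end{itemize}
Assume now that $\gamma$ contains a cscK metric and that no non-zero holomorphic vector field on $M$ has a zero.
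\begin{itemize}
\item[iii)] All K\"ahler classes close to $\gamma$, on $M$ or on a small deformation of $M$, contain cscK metrics \cite{LS94}.
\item[iv)] On the blow-up of $M$ at a point, $\gamma-\varepsilon E$ contains a cscK metric for all small $\varepsilon>0$ \cite{AP06}.
\end{itemize}
\end{thm}

\subsection{Special K\"ahler Fujita Approximations}
The following statement collects Theorem B, Lemmas 3.4 and 3.5, and the proof of Theorem A in \cite{Tru26}.

\begin{thm}[\cite{Tru26}]\label{thm:Fujita}
Let $(\cM,\cB=\cA+\cD)$ be a big test configuration with $\cD\geq\cM_0$. There are K\"ahler test configurations $(\cM_k,\cB_k)$ and modifications $p_k:\cM_k\to\cM$ with the following properties as $k\to+\infty$:
\begin{itemize}
\item[i)] $\DF(\cM_k,\cB_k)\to\DF(\cM,\cB)$ and $\jj(\cM_k,\cB_k)\to\jj(\cM,\cB)$;
\item[ii)] $\cB_k^n\cdot p_k^*\xi\to\langle\cB^n\rangle\cdot\xi$ for every $\xi\in H^{1,1}(\cM,\R)$;
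\item[iii)] $\cB_k^n\cdot K_{\cM_k/\cM}\to0$.
\end{itemize}
\end{thm}

\section{Global and local thresholds}\label{sec:3}

\subsection{Three invariants of a test configuration}
Let $(\cM,\cB)$ be a K\"ahler test configuration for $(M,\gamma)$. Write $\cM_0=M_0+N$, where the \emph{main component} $M_0$ is the strict transform of $M\times\{0\}$ and $N$ is effective and $\rho$-exceptional. We set
$$
\qq:=\DF+\Sb\,\jj,\qquad \Delta:=\cB^n\cdot N=\gamma^n-\cB^n\cdot M_0\geq0 .
$$
Thus $s(M,\gamma)$ is the largest $s$ such that $\qq\geq s\jj$ on all K\"ahler test configurations. $K$-semistability means $s(M,\gamma)\geq\Sb$, and uniform $K$-stability means $s(M,\gamma)>\Sb$.

After adding a multiple of $\cM_0$ we can write $\cB=\cA-D$ with $D$ exceptional. We then say that $\cB$ is \emph{normalized}. By Lemma \ref{lem:Descent}, $D\geq0$. For dimensional reasons $\cA^{n+1}$, $\cA^n\cdot D$ and $\cA^n\cdot K_{\cM/\P^1}$ vanish. Hence $\jj=-\cB^{n+1}/(n+1)$ and $\qq=\cB^n\cdot K_{\cM/\P^1}$, and we obtain
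\begin{equation}\label{eqn:Local}
\begin{gathered}
\jj=\frac1{n+1}\sum_{j=0}^{n}D\cdot\cB^j\cdot\cA^{n-j},\qquad \Delta=N\cdot\cB^n,\\
\qq=-\sum_{j=0}^{n-1}D\cdot K_{\cM/\P^1}\cdot\cB^j\cdot\cA^{n-1-j}.
\end{gathered}
\end{equation}
All three are integrals over the $\rho$-exceptional divisors.

\begin{lem}\label{lem:Lower}
Let $\lambda\geq0$. Assume that there is a nef class on $M$ which agrees with $\lambda\gamma-K_M$ on every proper analytic subset. Then $s(M,\gamma)\geq-(n+1)\lambda$.
\end{lem}
\begin{proof}
Let $\cB=\cA-D$ be normalized, and set $\xi:=\lambda\gamma-K_M$. The components of $D$ map to proper subsets of $M$, so
$$
\cB^n\cdot\xi=-\sum_{j=0}^{n-1}D\cdot\xi\cdot\cB^j\cdot\cA^{n-1-j}\leq0.
$$
The divisor $K_{\cM/M\times\P^1}$ is effective and supported on $\cM_0$. Therefore
$$
\qq\geq\cB^n\cdot K_M\geq\lambda\,\cB^n\cdot\cA=\lambda(\cB^{n+1}+\cB^n\cdot D)\geq-(n+1)\lambda\jj.\qedhere
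$$
\end{proof}

\subsection{Local test configurations}
Let $\alpha=\pi^*\om-G$ be a K\"ahler class on $X$. Let $B$ be a union of small disjoint coordinate balls centred at the points of $P$, with Euclidean form $\om_B$, and set $U:=\pi^{-1}(B)$.

\begin{defi}\label{def:local}
A \emph{local test configuration} $(\cU,D)$ for $(\pi,G)$ consists of
\begin{itemize}
\item[i)] a manifold $\cU$ and a $\C^*$-equivariant modification $\rho:\cU\to U\times\P^1$ which is an isomorphism outside $\pi^{-1}(P)\times\{0\}$;
\item[ii)] a $\rho$-exceptional $\R$-divisor $D$ such that $-\cG$ is positive relative to $q:\cU\to B\times\P^1$, where $\cG:=\rho^*(G\times\P^1)+D$.
\end{itemize}
Positivity means that there is a compactly supported function $g$ such that $\eta:=\ddc g-[\cG]$ is smooth and $\eta+Cq^*(\om_B+\FS)$ is a K\"ahler form for $C\gg0$.

The invariants $\jj,\qq,\Delta$ of $(\cU,D)$ are defined by \eqref{eqn:Local}, with $\cA=-\rho^*(G\times\P^1)$ and $\cB=-\cG$. The \emph{local threshold} $\sloc(\pi,G)$ is the largest $s$ such that $\qq\geq s\jj$ on all local test configurations.
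\end{defi}

Multiplying $g$ by a cut-off function shows that $B$ can be shrunk at will. So these notions only depend on the germ of $(\pi,G)$ over $P$. A local test configuration is a disjoint union of pieces, one for each point of $P$, and its invariants are the sums of those of the pieces.

Local test configurations can be compactified in a torus. Fix an $n$-dimensional torus $T$ all of whose points are free, with a flat K\"ahler class $\om_T$. Embed $B$ in $T$ and replace it by $U$. This gives a modification $X_T\to T$ with classes
$$
\alpha_R:=R\om_T-G.
$$
Given $(\cU,D)$, we glue $\cU$ to $(T\setminus P)\times\P^1$ and extend $\eta$ by zero. The form $\eta+R(\om_T+\FS)$ is K\"ahler for $R\gg0$, and $\om_T$ is trivial on the exceptional divisors. This proves the following.

\begin{lem}\label{lem:Torus}
For $R\gg0$, a given local test configuration extends to a K\"ahler test configuration for $(X_T,\alpha_R)$ with the same $\jj,\qq,\Delta$. In particular $\jj\geq0$ and $\Delta\geq0$.
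\end{lem}

The trivial modification with $D=0$ is a local test configuration, as one sees by cutting off the function $g$ of \eqref{eqn:Green} for $\pi$. So we can fix $R_0$ such that $\alpha_{R_0}$ is K\"ahler, and $\lambda>0$ such that $\lambda\alpha_{R_0}-K_{X_T}$ is nef. Then $\lambda\alpha_R-K_{X_T}$ is nef for all $R\geq R_0$, and Lemmas \ref{lem:Lower} and \ref{lem:Torus} give $\sloc(\pi,G)\geq-(n+1)\lambda>-\infty$.

\begin{lem}\label{lem:Ordinary}
If $\pi$ is either an isomorphism or the ordinary blow-up over each point of $P$, then $\sloc(\pi,G)\geq0$.
\end{lem}
\begin{proof}
By additivity we may assume that $P$ is one point. For $R\gg0$ the class $\alpha_R$ contains a cscK metric: either the flat one, or the one given by Theorem \ref{thm:Known}$(iv)$. By Lemma \ref{lem:Torus} and Theorem \ref{thm:Known}$(i)$, a given local test configuration satisfies $\qq\geq\Sb(X_T,\alpha_R)\jj$ for $R\gg0$. Here $\qq$ and $\jj$ do not depend on $R$, while $\Sb(X_T,\alpha_R)\to0$ by \eqref{eqn:Average}.
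\end{proof}

\section{Cutting and pasting test configurations}\label{sec:4}
We say that a test configuration $\cY$ for $Y$ is \emph{trivial near $P$} if $\cY\to Y\times\P^1$ is an isomorphism over a neighbourhood of $P\times\P^1$. Let $(\cY,\cB')$ be normalized and trivial near $P$, and let $(\cU,D'')$ be a local test configuration. Replacing $B\times\P^1\subset\cY$ by $\cU$, we get a modification $q:\cX\to\cY$ and a class
$$
\cB:=q^*\cB'-\cG.
$$
We call $(\cX,\cB)$ the \emph{pasting} of the two. It dominates $X\times\P^1$ equivariantly, and $\cB$ restricts to $\alpha$ on the general fibre.

The exceptional divisors of the two parts are disjoint. The divisor $G$ is trivial near the first ones, and $\om$ is trivial on the second ones. Thus \eqref{eqn:Local} gives, with obvious notation,
\begin{equation}\label{eqn:Additive}
\jj=\jj'+\jj'',\qquad\qq=\qq'+\qq'',\qquad\Delta=\Delta'+\Delta''.
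\end{equation}

\begin{prop}\label{prop:Cut}
Every normalized K\"ahler test configuration for $(X,\alpha)$ is the pasting of a K\"ahler test configuration for $(Y,\om)$, trivial near $P$, and of a local test configuration.
\end{prop}
\begin{proof}
Let $(\cX,\cA-D)$ be given. The map $\rho:\cX\to X\times\P^1$ is an isomorphism outside $Z\times\{0\}$, for a proper analytic subset $Z\subset X$. The points of $P$ are free, so $\pi(Z)\subset Z'\cup P$ for an analytic set $Z'\subset Y$ disjoint from $P$. We shrink $B$ so that $\overline B\cap Z'=\emptyset$. Write $D=D'+D''$, where $D'$ lies over $Z'$ and $D''$ lies over $P$.

Let $\cU$ be the part of $\cX$ over $B\times\P^1$, and let $\cY$ be obtained from $\cX$ by replacing $\cU$ with $B\times\P^1$. Then $\cY$ is a smooth equivariant modification of $Y\times\P^1$. The divisor $\cG:=\rho^*(G\times\P^1)+D''$ is exceptional for the natural map $q:\cX\to\cY$.

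Choose $c>0$ and a K\"ahler form $\Omega$ in $\cA-D+c\cX_0$. Since $D'$ does not meet $\overline B\times\P^1$, the class $\om-D'+c\cY_0$ has a smooth representative $\theta$ which is positive on $B\times\P^1$. We have $\{\Omega\}=q^*\{\theta\}-\cG$, so $\{\theta\}$ is K\"ahler by Lemma \ref{lem:Descent}. Hence $(\cY,\om-D')$ is a K\"ahler test configuration.

Finally, take $g$ as in \eqref{eqn:Green}, and a cut-off function $\chi$ on $B$ equal to $1$ near $P$. The form $\eta:=\ddc(\chi g)-[\cG]$ is smooth and compactly supported. It equals $\Omega-q^*\theta$ near $q^{-1}(P\times\P^1)$, and $q$ is an isomorphism elsewhere. So $\eta+Cq^*(\om_B+\FS)$ is K\"ahler for $C\gg0$, and $(\cU,D'')$ is a local test configuration.
\end{proof}

In the other direction, the volume is the only obstruction.

\begin{prop}\label{prop:Paste}
Let $(\cY,\cB')$ be a normalized K\"ahler test configuration for $(Y,\om)$, trivial near $P$, and let $(\cU,D'')$ be a local test configuration. If $\Delta'+\Delta''<\alpha^n$, then their pasting is a K\"ahler test configuration for $(X,\alpha)$.
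\end{prop}
\begin{proof}
Let $C$ be as in Definition \ref{def:local}. Take $c\geq C$ such that $\cB'+c\cY_0$ is K\"ahler, and consider
$$
\cB_u:=q^*(\cB'+c\cY_0)-u\cG,\qquad 0<u\leq1.
$$
This class is K\"ahler for small $u$, by the relative positivity of $-\cG$. By the Demailly--P\u{a}un Theorem it suffices to show that, for $c$ large, $\cB_u^{\dim W}\cdot W>0$ for all $u$ and all irreducible analytic subsets $W\subset\cX$. Set $\Sigma:=q^{-1}(P\times\P^1)$.

If $W\cap\Sigma=\emptyset$, this follows from the positivity of $\cB'+c\cY_0$. If $W\subset\Sigma$, then $\cB_u|_W$ is represented by
$$
u\big(\eta+Cq^*(\om_B+\FS)\big)+(c-uC)q^*\FS,
$$
which is the restriction of a K\"ahler form.

In the remaining case, let $\overline W$ be the image of $W$ in $Y\times\P^1$. It contains a point $(p,t)$ with $p\in P$, and its projection to $Y$ is not a point. Since $p$ is free, this projection is $Y$. So either $W=\cX$, or $\overline W$ is a hypersurface. In the latter case $\overline W\cap(Y\times\{t\})$ has dimension at least $n-1\geq1$ at $(p,t)$. Using again that $p$ is free, we get $\overline W=Y\times\{t\}$. Thus $W$ is a fibre $\cX_t$ with $t\neq0$, the main component $X_0$, or $\cX$. We compute
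\begin{align*}
\cB_u^n\cdot\cX_t&=\om^n-u^ne\geq\alpha^n,\\
\cB_u^n\cdot X_0&=\om^n-u^ne-\Delta'-u^n\Delta''\geq\alpha^n-\Delta'-\Delta''>0,\\
\cB_u^{n+1}&=(q^*\cB'-u\cG)^{n+1}+(n+1)c\,(\om^n-u^ne).
\end{align*}
The last number is positive for all $u\in(0,1]$ once $c$ is large.
\end{proof}

\section{Truncation of test configurations}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $(\cM,\cB=\cA+\cD)$ be a K\"ahler test configuration with $\Delta\geq d$. Adding a multiple of $\cM_0$, we assume that $\cB$ is a K\"ahler class and that $\cD\geq\cM_0$. Write $V:=\gamma^n$, $K:=K_{\cM/\P^1}$ and $\kappa:=nK_M\cdot\gamma^{n-1}$. Consider the big test configurations
$$
\cB_t:=\cB+tN,\qquad t\geq0.
$$
Denote their invariants by $\DF(t)$ and $\jj(t)$, and set
$$
\qq(t):=\DF(t)+\Sb\,\jj(t),\qquad\Delta(t):=\langle\cB_t^n\rangle\cdot N.
$$
The function $\Delta(t)$ is continuous by Theorem \ref{thm:Tosatti}, and $\jj(t)\geq0$ by Theorem \ref{thm:Fujita}.

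\textbf{Step 1: The variation of $\jj$.}
The class $\cB_t$ contains a K\"ahler current which is smooth outside $N$. So its currents with minimal singularities have locally bounded potentials outside $N$, and $\cB_t-\langle\cB_t\rangle$ is the class of a divisor supported on $N$. As $N$ is exceptional, $\cA^n\cdot\langle\cB_t\rangle=\cA^n\cdot\cB$ does not depend on $t$. Using Theorem \ref{thm:Tosatti} we deduce
\begin{equation}\label{eqn:Jt}
\jj(t)=\jj(0)-\int_0^t\Delta(\tau)\,d\tau,\qquad\qq(t)-\qq(0)=\langle\cB_t^n\rangle\cdot K-\cB^n\cdot K.
\end{equation}

\textbf{Step 2: The variation of $\qq$.}
We claim that
\begin{equation}\label{eqn:Qt}
\qq(t)\leq\qq(0)+\kappa t.
\end{equation}
Let $u\geq0$ be so small that $\cB+uK$ is K\"ahler. Then $\cB_\tau+uK$ contains a K\"ahler current which is smooth outside $N$. Its restricted volume along a general fibre is therefore $(\gamma+uK_M)^n$. Since $N=\cM_0-M_0$, Theorem \ref{thm:Tosatti} gives
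\begin{equation}\label{eqn:Volumes}
\frac{\Vol(\cB_t+uK)-\Vol(\cB+uK)}{n+1}=\int_0^t\big((\gamma+uK_M)^n-b(\tau,u)\big)\,d\tau,
\end{equation}
where $b(\tau,u):=\Vol_{\cM|M_0}(\cB_\tau+uK)$. For the same reason $\Delta(\tau)=V-b(\tau,0)$.

The key point is that $b(\tau,u)\geq b(\tau,0)$. Indeed $K=K_M+K_{\cM/M\times\P^1}$, and the second summand is an effective divisor not containing $M_0$. Fix a K\"ahler form $\Omega$ on $\cM$ and $\varepsilon>0$. Apply Demailly's regularization \cite{Dem92} to a positive current in $K_M$, pull it back, and add $[K_{\cM/M\times\P^1}]$. We get a current $R\geq-\varepsilon\Omega$ in $K$ with analytic singularities, whose singular set does not contain $M_0$.

If $T$ is a competitor in \eqref{eqn:Restricted} for $(\cB_\tau,\varepsilon)$, then $T+uR$ is one for $(\cB_\tau+uK,(1+u)\varepsilon)$. (An arbitrarily small rescaling of the potentials makes all exponents rational, so that sums have analytic singularities. This does not affect the limit.) Moreover
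$$
T+uR+(1+u)\varepsilon\Omega\geq T+\varepsilon\Omega.
$$
Letting $\varepsilon\to0$ proves that $b(\tau,u)\geq b(\tau,0)$.

Now subtract from \eqref{eqn:Volumes} its value at $u=0$, divide by $u$, and let $u\to0^+$. By Theorem \ref{thm:Tosatti} we obtain $\langle\cB_t^n\rangle\cdot K-\cB^n\cdot K\leq\kappa t$, which is \eqref{eqn:Qt}.

\textbf{Step 3: If $\Delta(t)<d$ then $\qq(t)\geq s\jj(t)$.}
Let $(\cM_k,\cB_k)$ approximate $(\cM,\cB_t)$ as in Theorem \ref{thm:Fujita}. Write $p_k^*M_0=M_{0,k}+F_k$, where $M_{0,k}$ is the main component and $F_k\geq0$ is $p_k$-exceptional. Fix $a>0$ such that $(\cM,aM_0)$ is log canonical. Any $p_k$-exceptional prime divisor $F$ satisfies
$$
a\ord_FM_0\leq1+\ord_FK_{\cM_k/\cM}\leq2\ord_FK_{\cM_k/\cM}.
$$
Hence $0\leq\cB_k^n\cdot F_k\leq2a^{-1}\cB_k^n\cdot K_{\cM_k/\cM}\to0$. It follows that
$$
\Delta(\cM_k,\cB_k)=V-\cB_k^n\cdot p_k^*M_0+\cB_k^n\cdot F_k\longrightarrow V-\langle\cB_t^n\rangle\cdot M_0=\Delta(t).
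$$
So the hypothesis applies to $(\cM_k,\cB_k)$ for $k\gg0$, and we pass to the limit by Theorem \ref{thm:Fujita}$(i)$.

\textbf{Step 4: Conclusion.}
Fix $0<d'<d$. Since $\jj(t)\geq0$, \eqref{eqn:Jt} shows that there is a first time $t$ with $\Delta(t)=d'$. It satisfies $\jj(t)\leq\jj(0)-d't$, and so $t\leq\jj(0)/d'$. Recall that $s<0$ and $\kappa\leq-sd$. Step 3 and \eqref{eqn:Qt} give
$$
0\leq\qq(t)-s\jj(t)\leq\qq(0)-s\jj(0)+(\kappa+sd')t\leq\qq(0)-s\jj(0)+|s|\frac{d-d'}{d'}\jj(0).
$$
Letting $d'\to d$, we obtain $\qq(0)\geq s\jj(0)$.
\end{proof}

\section{Existence of cscK metrics}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thmB}]
Set $\Sb_X:=\Sb(X,\alpha)$ and $m:=\min\{s(Y,\om),\sloc(\pi,G)\}$. By \eqref{eqn:Average},
\begin{equation}\label{eqn:Balance}
-\Sb_X\,\alpha^n=\kappa_Y+\kappa_G,\qquad\kappa_Y\geq0,\quad\kappa_G>0.
\end{equation}
In particular $\Sb_X<0$.

\textbf{Step 1: The inequalities are sufficient.}
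By Proposition \ref{prop:Cut} and \eqref{eqn:Additive}, every K\"ahler test configuration for $(X,\alpha)$ satisfies $\qq\geq m\jj$. Equivalently,
$$
\DF\geq(m-\Sb_X)\jj.
$$
So $(X,\alpha)$ is $K$-semistable if $\Sb_X\leq m$. If $\Sb_X<m$ it is uniformly $K$-stable, and Theorem \ref{thm:Known}$(ii)$ gives a unique cscK metric.

\textbf{Step 2: $K$-semistability implies $\Sb_X\leq s(Y,\om)$.}
Take a K\"ahler test configuration for $(Y,\om)$ with $\Delta<\alpha^n$. Apply Proposition \ref{prop:Cut} to the identity of $Y$ and the set $P$. The local part satisfies $\Delta''\geq0$ and $\qq''\geq0\geq\Sb_X\jj''$, by Lemmas \ref{lem:Torus} and \ref{lem:Ordinary}.

The other part is trivial near $P$ and has $\Delta'<\alpha^n$. We paste it with the trivial local test configuration for $(\pi,G)$. By Proposition \ref{prop:Paste} the result is a K\"ahler test configuration for $(X,\alpha)$, so $\qq'\geq\Sb_X\jj'$.

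Thus $\qq\geq\Sb_X\jj$ on $(Y,\om)$ whenever $\Delta<\alpha^n$. By \eqref{eqn:Balance}, Theorem \ref{thmD} applies with $s=\Sb_X$ and $d=\alpha^n$. It gives $s(Y,\om)\geq\Sb_X$.

\textbf{Step 3: $K$-semistability implies $\Sb_X\leq\sloc(\pi,G)$.}
Let $R$ be large, and take a K\"ahler test configuration for $(X_T,\alpha_R)$ with $\Delta<\alpha^n$. All points of $T$ are free, so it is trivial outside a finite set $P'\supset P$. By Proposition \ref{prop:Cut}, its invariants are those of a local test configuration over $P'$.

The pieces over $P'\setminus P$ have $\qq,\jj,\Delta\geq0$ by Lemmas \ref{lem:Torus} and \ref{lem:Ordinary}. We paste the pieces over $P$ with the trivial test configuration for $(Y,\om)$. By Proposition \ref{prop:Paste} we get a K\"ahler test configuration for $(X,\alpha)$. Adding up, we find $\qq\geq\Sb_X\jj$.

The divisor $K_{X_T}$ is effective and $nK_{X_T}\cdot\alpha_R^{n-1}=\kappa_G$. So \eqref{eqn:Balance} and Theorem \ref{thmD} give $s(X_T,\alpha_R)\geq\Sb_X$ for all large $R$. By Lemma \ref{lem:Torus}, $\sloc(\pi,G)\geq\Sb_X$.

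\textbf{Step 4: A cscK metric makes the inequalities strict.}
Assume that $\alpha$ contains a cscK metric. Since $X$ is not uniruled, Theorem \ref{thm:Known}$(i),(iii)$ shows that $\lambda\pi^*\om-uG$ is $K$-semistable for $(\lambda,u)$ close to $(1,1)$. By \eqref{eqn:Average}, its average scalar curvature is strictly increasing in $\lambda$ and strictly decreasing in $u$.

Step 2 with $\lambda=1$ and $u<1$ now gives $\Sb_X<s(Y,\om)$. Step 3 with $\lambda>1$ and $u=1$ gives $\Sb_X<\sloc(\pi,G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The classes $\alpha=\pi^*\om-\sum_i\varepsilon_iE_i$ in $(ii)$ are K\"ahler by Lemma \ref{lem:Cone}, because they are so when the $\varepsilon_i$ are small. We have
$$
\Sb(X,\alpha)=-\frac{\kappa_Y+n(n-1)\sum_i\varepsilon_i^{n-1}}{\om^n-\sum_i\varepsilon_i^n}<\Sb(Y,\om)\leq0.
$$
By Lemma \ref{lem:Ordinary} and Theorem \ref{thmB}, $\alpha$ contains a cscK metric if and only if $\Sb(X,\alpha)<s(Y,\om)$. The supremum of $\Sb(X,\alpha)$ over the admissible sizes is $\Sb(Y,\om)$, and it is not attained. Hence $(ii)$ is equivalent to $\Sb(Y,\om)\leq s(Y,\om)$, which is $(i)$.
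\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
$(i)$ Every K\"ahler class on $Y$ contains a Ricci-flat metric \cite{Yau78}, so it is $K$-semistable. Every K\"ahler class on the blow-up has the form considered in Theorem \ref{thmA}.

$(ii)$ Since $Y$ contains no rational curve, the bimeromorphic map $\pi:X\dashrightarrow Y$ is holomorphic. Since all points of $Y$ are free, $\pi$ is an isomorphism outside a finite set. As in $(i)$, $s(Y,\om)\geq0>\Sb(X,\alpha)=-\kappa_G/\alpha^n$. So Theorem \ref{thmB} gives the claim, with $V_{\mathrm{crit}}=\kappa_G/|\sloc(\pi,G)|$ if $\sloc(\pi,G)<0$ and $V_{\mathrm{crit}}=+\infty$ otherwise.

$(iii)$ Let $X$ be simple of dimension $n\in\{2,3\}$, with a K\"ahler class $\alpha$. Recall that $K_X$ is pseudoeffective. If $K_X\cdot\alpha^{n-1}=0$, then $c_1(X)=0$ and we apply \cite{Yau78}. So assume $K_X\cdot\alpha^{n-1}>0$. We claim that $K_X$ is the class of an $\R$-divisor, and that there is a class $\zeta$, trivial on all proper analytic subsets, with $(\alpha-\zeta)^n<0$.

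If $n=2$, then $X$ is an iterated blow-up of a torus or of a K3 surface of algebraic dimension zero. So $K_X$ is a non-zero effective divisor, and the curves of $X$ span a negative definite subspace. We take for $\zeta$ the component of $\alpha$ orthogonal to this subspace.

If $n=3$, there is a bimeromorphic morphism from $X$ to a finite quotient of a torus \cite[Thm. 1.2]{CHP16}. The torus is simple, so all its points are free by translation. Hence all proper irreducible subvarieties of $X$ are contracted to points. A power of the holomorphic volume form descends to a meromorphic pluricanonical form on $X$. We take for $\zeta$ the pull-back of a large invariant K\"ahler class. This proves the claim.

Set $\alpha_t:=\alpha-t\zeta$, and let $t_0\in(0,1)$ be the first zero of $\alpha_t^n$. By the Demailly--P\u{a}un Theorem, $\alpha_t$ is K\"ahler for $0\leq t<t_0$. Fix $\lambda>0$ with $\lambda\alpha-K_X$ nef. Lemma \ref{lem:Lower} gives $s(X,\alpha_t)\geq-(n+1)\lambda$. On the other hand $K_X\cdot\alpha_t^{n-1}$ is a positive constant, so $\Sb(X,\alpha_t)\to-\infty$ as $t\to t_0$. Thus $(X,\alpha_t)$ is uniformly $K$-stable for $t$ close to $t_0$, and Theorem \ref{thm:Known}$(ii)$ applies.

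$(iv)$ Start from a simple manifold $Y$ of the given deformation type \cite{EV16}, a K\"ahler class $\om$, and $N$ distinct free points. Choose rational $\varepsilon_i>0$ with $(1-\delta)\om^n<\sum_i\varepsilon_i^n<\om^n$. By $(i)$ the corresponding class contains a cscK metric.

Any rational class $\om'\in H^2(Y,\R)$ close to $\om$ is K\"ahler on a small deformation of $Y$. For tori this is linear algebra, and for hyperk\"ahler manifolds it follows from the local Torelli Theorem. The blow-up deforms along with $Y$, and Theorem \ref{thm:Known}$(iii)$ concludes the proof.
\end{proof}

\begin{exa}\label{exa:Wall}
We show that $V_{\mathrm{crit}}$ can be finite. Let $Y$ be a two-dimensional torus without curves. Blow up a point, then five points of the exceptional curve, then two general points on each of the five new curves. The resulting surface $X$ contains a curve $C$ with $C^2=-6$, curves $B_1,\dots,B_5$ with $B_j^2=-3$, and ten $(-1)$-curves $L_l$. Set
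$$
\Gamma:=2C+\sum_jB_j,\qquad\Gamma_{\mathrm{red}}:=C+\sum_jB_j.
$$
By adjunction, $(K_X+\Gamma_{\mathrm{red}})\cdot\Gamma=2\cdot3-5=1$.

Let $G_0$ be the exceptional divisor such that $-G_0$ has degrees $0,0,1$ on $C,B_j,L_l$. Then $-G_0-\tau\Gamma$ has degrees $7\tau,\tau,1-\tau$. Fix $0<\delta<1/48$ and $c=1/2$, and set $G:=G_0+\delta\Gamma$. For $\om$ large, both $\alpha=\pi^*\om-G$ and $\alpha-c\Gamma$ are K\"ahler.

Let $\cX'$ be the normalized blow-up of $X\times\P^1$ along the ideal $\mathcal O_X(-\Gamma)+(t^2)$, with exceptional Cartier divisor $H$. The class $\cB:=\cA-cH$ is K\"ahler relative to $\P^1$, because $\alpha$ and $\alpha-c\Gamma$ are K\"ahler. Generically along $C$ and $B_j$ the ideal reads $(x^2,t^2)$ and $(y,t^2)$ respectively. So there is one exceptional divisor $F_C$, of discrepancy $1$, and one divisor $F_j$ for each $j$, of discrepancy $2$. They map with degrees $2$ and $1$ onto the restrictions of $\P(\mathcal O_X(-\Gamma)\oplus\mathcal O_X)$ to $C$ and $B_j$. Thus
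\begin{gather*}
\cB^2\cdot F_C=2(2c\alpha-c^2\Gamma)\cdot C,\qquad\cB^2\cdot F_j=(2c\alpha-c^2\Gamma)\cdot B_j,\\
\cB^2\cdot K_X=-2c^2\,\Gamma\cdot K_X.
\end{gather*}
Adding up, we find
$$
\cB^2\cdot K_{\cX'/\P^1}=4c\,\alpha\cdot\Gamma_{\mathrm{red}}-2c^2(K_X+\Gamma_{\mathrm{red}})\cdot\Gamma=24\delta-\tfrac12<0.
$$
An equivariant resolution and a small perturbation give a smooth K\"ahler test configuration with $\qq<0$, which is trivial away from the exceptional curves. By Proposition \ref{prop:Cut}, $\sloc(\pi,G)<0$. So $\pi^*\om-G$ contains a cscK metric when its volume is small, and it is $K$-unstable when its volume is large.
\end{exa}

\end{document}
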